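\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\umdim}{\overline{\mathrm{mdim}}_M}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}_M}

\title{Metric mean dimension of inverse limits via finite words}
\author{Claude}
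\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pessil proved that the unilateral and bilateral subshifts defined by a closed relation have the same metric mean dimension, and that this invariant is unchanged when a continuous map is replaced by its inverse limit. We give a one-page proof of both theorems, using only compactness and covers of finite words. It shows that the entropies already agree at every scale. Counting words also gives a short proof of his formula for interval maps with infinitely many full branches, and turns his inequality for their lower metric mean dimension into an equality.
\end{abstract}

\maketitle

\tiny
\tableofcontents
\normalsize

\section{Introduction}

The entropy of a subshift over a finite alphabet is found by counting words. Over a compact alphabet, one counts instead the sets of diameter less than $\ep$ that are needed to cover the words, and obtains an entropy at scale $\ep$. The metric mean dimension of Lindenstrauss and Weiss \cite{LW} compares this quantity with $\log(1/\ep)$, and so carries information even when the topological entropy is infinite.

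A point of a non-invertible system may have many pasts, or none. Nevertheless, Bowen \cite{Bowen} showed that a continuous map has the entropy of its inverse limit, and Friedland \cite{Fried} extended this to closed relations. The counterparts of these results for the metric mean dimension are due to Pessil \cite{Pessil}, who derived them from a variational principle.

In this note we prove Pessil's theorems directly, from one observation. An open set that contains the bilateral words of length $m$ also contains every block of length $m$ that occurs late enough in a unilateral sequence. A long unilateral word is therefore covered block by block, apart from an initial piece of bounded length.

The statements occupy the rest of this section. Theorems~\ref{A}, \ref{B} and \ref{C} contain, in this order, the three main theorems of \cite{Pessil}. Section~\ref{prelim} fixes the definitions, and Sections~\ref{proofA}--\ref{proofC} give the proofs, which rely on none of the cited results.

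\subsection{Subshifts of compact type}
Throughout, $(X,d)$ is a compact metric space, $\rho>1$ is fixed, and $\KK$ is either $\NN=\{1,2,\dots\}$ or $\ZZ$. On $X^\KK$ we use the shift $(\si x)_i=x_{i+1}$ and the metric
\[
d^\KK(x,y)=\sup_{i\in\KK}\,\rho^{-|i-1|}\,d(x_i,y_i).
\]
A relation $\Ga\subset X\times X$ determines the sequence spaces
\[
\Ga_\KK=\{x\in X^\KK\colon (x_i,x_{i+1})\in\Ga\ \text{ for all } i\in\KK\}.
\]
We suppose that $\Ga_\NN\neq\emptyset$. The entropy $h_\ep$ at scale $\ep$ is defined in Section~\ref{prelim}.

\begin{maintheorem}\label{A}
If $\Ga\subset X\times X$ is closed, then
\[
h_\ep(\Ga_\NN,d^\NN,\si)=h_\ep(\Ga_\ZZ,d^\ZZ,\si)\qquad\text{for every }\ep>0.
\]
Consequently,
\begin{align*}
\umdim(\Ga_\NN,d^\NN,\si)&=\umdim(\Ga_\ZZ,d^\ZZ,\si),\\
\lmdim(\Ga_\NN,d^\NN,\si)&=\lmdim(\Ga_\ZZ,d^\ZZ,\si).
\end{align*}
\end{maintheorem}

When $\Ga$ is the graph of a continuous map, $\Ga_\ZZ$ is the inverse limit of that map.

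\begin{maintheorem}\label{B}
Let $T\colon X\to X$ be continuous, not necessarily surjective, and let $\Ga=\graph(T)$. Then
\[
h_\ep(X,d,T)=h_\ep(\Ga_\NN,d^\NN,\si)=h_\ep(\Ga_\ZZ,d^\ZZ,\si)\qquad\text{for every }\ep>0.
\]
Consequently, the three systems have the same upper metric mean dimension and the same lower metric mean dimension.
\end{maintheorem}

Let us compare with earlier arguments. The difficulty lies in the words that have no infinite past. For surjective maps there are none, and Burguet and Shi \cite[Lemma 3.8]{BS} settled that case by counting separated sets. In general, Pessil \cite[Sections 2--4]{Pessil} uses the variational principle for Katok entropy (see \cite{Shi}) twice, first to restrict to the eventual image and then to compare the two shifts. He reaches the statement on maps through a further variational principle, for free semigroup actions. Alternatively, one can restrict to the non-wandering set, which is known to carry the metric mean dimension (see \cite[Section 8]{CR}), and then argue as in the surjective case. Kelly and Tennant \cite[Section 3]{KT} treat the entropy of set-valued maps in this way. A natural extension theorem is also given in \cite[Lemma 4.6]{YCZ}, whose proof we have not examined.

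The tools used here are classical. Lemma~\ref{words} is the usual removal of the tails of a product metric, as in \cite{BS,KT,Pessil}. Covering a neighbourhood of an invariant set and concatenating blocks is an idea from Bowen's proof of the non-wandering theorem \cite{Bowen}. There one must control orbits that leave the neighbourhood and come back. The simplification comes from applying the idea directly to the bilateral words, whose neighbourhoods are never left after a fixed time. No invariant measures, non-wandering points or preliminary reductions are then needed. In fact, the reduction to the eventual image becomes a consequence.

\begin{corollary}\label{image}
Let $T\colon X\to X$ be continuous and $X_\infty=\bigcap_{k\geq0}T^k(X)$. Then $h_\ep(X,d,T)=h_\ep(X_\infty,d,T)$ for every $\ep>0$.
\end{corollary}

Letting $\ep\to0$ in Theorems~\ref{A} and \ref{B} also recovers the entropy formulas of Friedland and Bowen.

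\subsection{Discontinuous maps}
Following \cite{Pessil}, the quantities $h_\ep$, $\umdim$ and $\lmdim$ of an arbitrary map $T\colon X\to X$ are defined to be those of $(\overline{\Ga_\NN},d^\NN,\si)$, where $\Ga=\graph(T)$.

Let $I$ be a non-degenerate compact interval with the Euclidean metric $d$. Let $A\subset I$ be a compact set with empty interior that contains the endpoints of $I$. We call the components of $I\setminus A$ \emph{gaps}. Consider a map $T\colon I\to I$ for which there is $\eta>0$ such that, for every gap $J$,
\begin{itemize}
\item[(H1)] $T(J)$ contains the interior of $I$;
\item[(H2)] $|T(x)-T(y)|\geq\eta\,|x-y|$ for all $x,y\in J$.
\end{itemize}
In \cite{Pessil}, the set $A$ is Lebesgue null, and on each gap $T$ is a strictly monotone differentiable map onto the interior of $I$ with $|T'|\geq\eta$. Those assumptions imply ours, by the mean value theorem. Write $p(\ep)$ for the largest cardinality of a subset of $A$ that is $\ep$-separated, meaning that its distinct points are at distance at least $\ep$.

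\begin{maintheorem}\label{C}
If $T$ satisfies \emph{(H1)} and \emph{(H2)}, then for $0<\ep\leq|I|$,
\[
\log p(\ep)-\log3\;\leq\;h_\ep(I,d,T)\;\leq\;\log p(\ep)+\log(6+1/\eta).
\]
Consequently,
\[
\umdim(I,d,T)=\overline{\dim}_B(A,d)\qquad\text{and}\qquad\lmdim(I,d,T)=\underline{\dim}_B(A,d).
\]
\end{maintheorem}

When the box dimension of $A$ does not exist, \cite{Pessil} gives only the inequality $\leq$ in the last formula.

\begin{example}
For the Gauss map $G$ we may take $A=\{0\}\cup\{1/n\colon n\in\NN\}$ and $\eta=1$. Here $p(\ep)$ is comparable to $\ep^{-1/2}$, so $h_\ep([0,1],d,G)=\frac12\log(1/\ep)+O(1)$. This refines the value $1/2$ found in \cite{Pessil} for the metric mean dimension.
\end{example}

\section{Preliminaries}\label{prelim}

\subsection{Metric mean dimension}
For $K\subset X$, let $N(K,d,\ep)$ be the least number of sets of diameter \emph{strictly} less than $\ep$ that cover $K$. Since the inequality is strict, each set may be replaced by a small open neighbourhood of itself. So we may take the sets to be open in $X$. We may also take them to be closed, and hence $K$ and $\overline K$ have the same covering number.

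For a continuous map $T\colon X\to X$ and a non-empty set $K\subset X$, put
\[
d_n(x,y)=\max_{0\leq j<n}d(T^jx,T^jy),\qquad
h_\ep(K,d,T)=\limsup_{n\to\infty}\frac1n\log N(K,d_n,\ep).
\]
The upper and lower metric mean dimensions are
\[
\umdim(K,d,T)=\limsup_{\ep\to0}\frac{h_\ep(K,d,T)}{\log(1/\ep)},\qquad
\lmdim(K,d,T)=\liminf_{\ep\to0}\frac{h_\ep(K,d,T)}{\log(1/\ep)}.
\]
The definition in \cite{Pessil} uses the least number $S(K,d_n,\ep)$ of open sets of diameter at most $\ep$ that cover $K$. It gives the same dimensions, because
\[
S(K,d_n,\ep)\leq N(K,d_n,\ep)\leq S(K,d_n,\ep/2).
\]

\subsection{Box dimension}
The numbers $\overline{\dim}_B(A,d)$ and $\underline{\dim}_B(A,d)$ are the upper and lower limits of $\log N(A,d,\ep)/\log(1/\ep)$ as $\ep\to0$. One may use $p(\ep)$ in place of $N(A,d,\ep)$, since $p(\ep)\leq N(A,d,\ep)\leq p(\ep/3)$.

\section{Proof of Theorem~\ref{A}}\label{proofA}

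Fix $\ep>0$, call a set \emph{small} if its diameter is less than $\ep$, and let $M=N(X,d,\ep)$. We give $X^n$ the maximum metric, so that products of small sets are small. For $E\subset X^\KK$, let
\[
W_n(E)=\{(x_1,\dots,x_n)\colon x\in E\}\subset X^n,
\]
and let $w_n(E)$ be the least number of small sets that cover $W_n(E)$. This number is non-decreasing in $n$.

\begin{lemma}\label{words}
For every non-empty set $E\subset X^\KK$,
\[
h_\ep(E,d^\KK,\si)=\limsup_{n\to\infty}\frac1n\log w_n(E).
\]
\end{lemma}

\begin{proof}
If $t(i)$ denotes the distance from $i$ to $\{1,\dots,n\}$, then
\[
d_n^\KK(x,y)=\sup_{i\in\KK}\rho^{-t(i)}d(x_i,y_i).
\]
Choose $\ell\in\NN$ with $\rho^{-\ell}\diam X<\ep$. It suffices to check that
\[
w_n(E)\leq N(E,d_n^\KK,\ep)\leq M^{2\ell}\,w_n(E).
\]
The first inequality holds because $x\mapsto(x_1,\dots,x_n)$ does not increase distances. For the second, confine $(x_1,\dots,x_n)$ to one of $w_n(E)$ small sets covering $W_n(E)$, and confine each of the at most $2\ell$ coordinates with $1\leq t(i)\leq\ell$ to one of $M$ small sets covering $X$. The resulting sets cover $E$ and are small for $d_n^\KK$.
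\end{proof}

Now let $\Ga$ be closed. The sets
\[
F_j=\{x\in X^\ZZ\colon (x_i,x_{i+1})\in\Ga\ \text{ for all } i>-j\},\qquad j\geq0,
\]
are compact and decrease to $\Ga_\ZZ$. Any $y\in\Ga_\NN$ gives a point $x\in F_j$, by setting $x_i=y_{i+j}$ for $i>-j$ and choosing the other coordinates freely. In particular, $\Ga_\ZZ\neq\emptyset$.

Fix $m\geq1$. Cover $W_m(\Ga_\ZZ)$ by $w_m(\Ga_\ZZ)$ small open subsets of $X^m$, and let $V$ be their union. The open set $\{x\in X^\ZZ\colon(x_1,\dots,x_m)\in V\}$ contains $\bigcap_jF_j$. By compactness it contains some $F_k$, and thus every $F_j$ with $j\geq k$. Therefore
\[
(y_{j+1},\dots,y_{j+m})\in V\qquad\text{for all } y\in\Ga_\NN \text{ and } j\geq k.
\]
It follows that $W_{k+qm}(\Ga_\NN)\subset X^k\times V^q$ for every $q\geq1$. Taking $q=\lceil n/m\rceil$, we get
\[
w_n(\Ga_\NN)\leq M^k\,w_m(\Ga_\ZZ)^{\lceil n/m\rceil}\qquad\text{for all } n\geq1.
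\]
As $k$ does not depend on $n$, Lemma~\ref{words} yields
\[
h_\ep(\Ga_\NN,d^\NN,\si)\leq\frac1m\log w_m(\Ga_\ZZ).
\]
Letting $m\to\infty$ and using the lemma again gives $h_\ep(\Ga_\NN,d^\NN,\si)\leq h_\ep(\Ga_\ZZ,d^\ZZ,\si)$. The opposite inequality follows from the lemma and the inclusion $W_n(\Ga_\ZZ)\subset W_n(\Ga_\NN)$. To obtain the statements on dimension, divide by $\log(1/\ep)$ and take upper and lower limits. \qed

\begin{remark}
The argument applies to any non-empty closed set $Y\subset X^\NN$ with $\si(Y)\subset Y$. One takes $F_j=\{x\in X^\ZZ\colon(x_{i-j})_{i\in\NN}\in Y\}$, and the natural extension $\bigcap_jF_j$ plays the role of $\Ga_\ZZ$.
\end{remark}

\begin{remark}
Closedness cannot be dropped. Let $X=[0,1]$, let $D_1,D_2,\dots$ be disjoint dense subsets of $(0,1]$, and put $\Ga=\{(0,0)\}\cup\bigcup_{k\geq1}(D_k\times D_{k+1})$. Then $\Ga_\ZZ$ is a single point. On the other hand, $\Ga_\NN$ is dense in $[0,1]^\NN$, so it has metric mean dimension $1$.
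\end{remark}

\section{Proof of Theorem~\ref{B}}\label{proofB}

The map $x\mapsto(x,Tx,\dots,T^{n-1}x)$ is an isometry from $(X,d_n)$ onto $W_n(\Ga_\NN)$. Hence $N(X,d_n,\ep)=w_n(\Ga_\NN)$, and the first equality is Lemma~\ref{words}. The second is Theorem~\ref{A}, since the graph of a continuous map is closed. \qed

\begin{proof}[Proof of Corollary~\ref{image}]
Every coordinate of a point of $\Ga_\ZZ$ lies in the compact invariant set $X_\infty$. So $T$ and $T|_{X_\infty}$ have the same inverse limit, and we apply Theorem~\ref{B} to both maps.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{proofC}

We keep the two ideas of \cite[Section 7]{Pessil}, which are to use alternate gaps for the lower bound and to count preimages for the upper bound. However, we select the gaps by position rather than by length. This is what gives the equality of the lower dimensions, and it makes dimension estimates for cut-out sets unnecessary. Transition matrices are not needed either.

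Let $\Ga=\graph(T)$ and $0<\ep\leq|I|$. Covering numbers are unaffected by closure, so Lemma~\ref{words} gives
\[
h_\ep(I,d,T)=\limsup_{n\to\infty}\frac1n\log w_n(\Ga_\NN).
\]
Let $a_1<\dots<a_p$ be an $\ep$-separated subset of $A$ with $p=p(\ep)$. Note that $p\geq2$, because $A$ contains the endpoints of $I$.

\subsection{Lower bound}
Put $r=\lfloor p/2\rfloor\geq p/3$. Since $A$ has empty interior, for each $i\leq r$ the interval $(a_{2i-1},a_{2i})$ contains a gap $G_i$. Points in different $G_i$ are more than $\ep$ apart. By (H1), $T(G_i)\supset G_j$ for all $i,j$. Choosing coordinates from the last to the first, we therefore find a word of $W_n(\Ga_\NN)$ in each of the $r^n$ products $G_{i_1}\times\dots\times G_{i_n}$. No small set contains two of these words. Thus $w_n(\Ga_\NN)\geq r^n$, and $h_\ep(I,d,T)\geq\log(p/3)$.

\subsection{Upper bound}
Put $L=(6+1/\eta)\,p$. We claim that, for every small set $Q\subset I$, the preimage $T^{-1}(Q)$ is covered by at most $L$ small sets.

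By the maximality of $p$, each point of $A$ is at distance less than $\ep$ from some $a_i$. So $A$ and all the gaps shorter than $\ep$ lie in $\bigcup_i(a_i-2\ep,a_i+2\ep)$, which is covered by $5p$ small sets. The left endpoints of the remaining gaps form an $\ep$-separated subset of $A$, so there are at most $p$ such gaps. For each of them, say $J$, condition (H2) gives $\diam(J\cap T^{-1}(Q))\leq\ep/\eta$. Hence $J\cap T^{-1}(Q)$ is covered by $\lfloor1/\eta\rfloor+1$ small sets. This proves the claim.

Now choose $Q_n$ from a cover of $I$ by $M=N(I,d,\ep)$ small sets. For $i=n-1,\dots,1$, choose $Q_i$ from a cover of $T^{-1}(Q_{i+1})$ by at most $L$ small subsets of $I$. The products $Q_1\times\dots\times Q_n$ obtained in this way are small and cover $W_n(\Ga_\NN)$. Thus $w_n(\Ga_\NN)\leq ML^{n-1}$, and $h_\ep(I,d,T)\leq\log L$.

The two dimension formulas follow on dividing both bounds by $\log(1/\ep)$ and letting $\ep\to0$. \qed

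\end{document}
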